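\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mb}{\mathbb}
\newcommand{\m}{\mathcal}
\newcommand{\bl}{\boldsymbol}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Minimal reducing submodules]{Minimal reducing submodules of Hilbert modules over rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m H$ be an analytic Hilbert module on a bounded domain containing the origin. Suppose that its kernel is invariant under a finite unitary group $G$ and under a connected unitary group $L$ normalized by $G$. We show that the von Neumann algebra generated by the projections onto the reducing submodules of $\m H$ over $\C[z]^G$ embeds in $M_{|G_0|}(\C)\otimes\C[G/G_0]$, where $G_0$ is generated by the pseudoreflections in $G$ with $L$-invariant hyperplanes. This bound is always attained by some module. In particular, the submodules $\mb P_\varrho^{ii}\m H$ are minimal, and inequivalent for distinct $\varrho\in\widehat G$, for every such $\m H$ if and only if no reflecting hyperplane of $G$ is $L$-invariant. This answers a question of Biswas, Ghosh, Misra and Shyam Roy. For trivial $L$ we list all the algebras that occur. For weighted Bergman modules on bounded symmetric domains we classify the reducing submodules up to unitary equivalence and up to similarity, and on the unit ball we treat every proper holomorphic multiplier.
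\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of the unitary group $\m U_n$, let $\Omega\subseteq\C^n$ be a bounded $G$-invariant domain, and let $\m H$ be an analytic Hilbert module on $\Omega$ with a $G$-invariant reproducing kernel. We regard $\m H$ as a module over the ring $\C[z]^G$ of invariant polynomials. Its \emph{reducing submodules} are the ranges of the projections in the von Neumann algebra
\[
\m V=\{M_p,\,M_p^*:\ p\in\C[z]^G\}',
\]
where $M_p$ is multiplication by $p$. Two of them are unitarily equivalent exactly when their projections are equivalent in $\m V$. If $G$ is a pseudoreflection group with basic polynomial map $\bl\theta$, they are the joint reducing subspaces of the tuple $\mathbf M_{\bl\theta}$.

The unitaries $R_gf=f\circ g^{-1}$, $g\in G$, belong to $\m V$. Their span is a copy of the group algebra $\C[G]$, with matrix units
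\[
\mb P_\varrho^{ij}=\frac{\deg\varrho}{|G|}\sum_{g\in G}\pi_\varrho^{ji}(g^{-1})R_g,\qquad \varrho\in\widehat G,\quad 1\le i,j\le\deg\varrho .
\]
Here $\pi_\varrho$ is a unitary matrix representation in the class $\varrho$. For pseudoreflection groups, Biswas, Datta, Ghosh and Shyam Roy \cite[Theorems 5.7 and 6.10]{BDGS} showed that the spaces $\mb P_\varrho^{ii}\m H$ are non-zero reducing submodules, and that $\mb P_\varrho^{ii}\m H$ and $\mb P_{\varrho'}^{jj}\m H$ are equivalent if $\varrho=\varrho'$ and inequivalent if $\deg\varrho\ne\deg\varrho'$. Their results leave open whether these submodules are minimal, and what happens for distinct representations of the same degree. Both questions were asked in \cite{BGMS} for the symmetric group $\mathfrak S_n$ acting on the weighted Bergman modules $\mb A^{(\lambda)}(\mb D^n)$, $\lambda>0$. Both were answered there for $n=2$, and the second also for $n=3$.

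Biswas, Ghosh, Narayanan and Shyam Roy \cite{BGNS} later obtained inequivalence for the groups $G(m,p,n)$ on the polydisc under an additional hypothesis. On $\mb A^{(\lambda)}(\mb D^n)$ with $\lambda\ge1$, they proved unitary inequivalence for the symmetric and dihedral groups, and non-similarity for the symmetric group. The question of minimality is raised again in \cite{Comp}. For the unweighted Bergman space and a pseudoreflection group, the equality $\m V=\C[G]$ follows from the work of Huang and Zheng \cite{HZ} on proper maps, which extends \cite{DSZ}. In one variable, Stessin and Zhu \cite{SZ} described the reducing subspaces of $M_{z^m}$ in terms of the weights. Their description shows that the answer depends on the kernel.

We show that the questions are governed by the continuous symmetries of the kernel. Assume that $0\in\Omega$, and let $L\subseteq\m U_n$ be a closed connected group, possibly trivial, which is normalized by $G$ and preserves $\Omega$ and the kernel. Let $G_0$ be the subgroup of $G$ generated by the pseudoreflections whose hyperplanes are $L$-invariant. Our results are the following.

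\begin{enumerate}[leftmargin=*]
\item[1.] {\sf Classification of reducing submodules}. For every finite group $G$, the algebra $\m V$ embeds in $M_{|G_0|}(\C)\otimes\C[G/G_0]$, see Theorem \ref{main}. If no reflecting hyperplane is $L$-invariant, then $\m V=\C[G]$. The submodules $\mb P_\varrho^{ii}\m H$ are then minimal, they are inequivalent for distinct $\varrho$, and all reducing submodules are obtained from $\C[G]$. This covers $\mathfrak S_n$ with every $\mb T^n$-invariant kernel, and so settles the questions of \cite{BGMS} for all $n$ and all $\lambda>0$. It also covers every finite group with every $\m U_n$-invariant kernel when $n\geq2$.

\item[2.] {\sf Realization and sharpness}. For all $G$, $L$ and $\Omega$ there is a module for which the embedding is onto, so the condition on hyperplanes is necessary as well as sufficient. For trivial $L$, the algebras that occur are exactly the $*$-algebras between $\C[G]$ and $M_{|G_0|}(\C)\otimes\C[G/G_0]$, see Theorem \ref{real}. In particular, minimality fails in the generality of \cite{BDGS} for every non-abelian pseudoreflection group.

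\item[3.] {\sf Weighted Bergman modules}. On every bounded symmetric domain, and throughout the continuous part of the Wallach set, we compute $\m V$ and classify the reducing submodules up to similarity, see Theorem \ref{bsd}. The equality $\m V=\C[G]$ fails only when $G$ contains a rotation of a single disc factor that carries the Hardy space.

\item[4.] {\sf Proper maps}. For $n\ge2$ and $\lambda>0$, the von Neumann algebra of any proper holomorphic multiplier on $\mb A^{(\lambda)}(\mb B_n)$ is the group algebra of its deck group, see Theorem \ref{ball}.
\end{enumerate}

We end this section with a word on the proof. A module map has the form $\sum_g a_gR_g$ with meromorphic coefficients. This is the Galois case of the description of commutants by local inverses used in \cite{T,DSZ,HZ}. The main step, Theorem \ref{poles}, shows that if the adjoint is also a module map, then the $a_g$ have no poles along the hyperplanes moved by $L$. The argument uses only Taylor expansions at the origin, so it needs neither a measure representing the norm nor any boundary regularity. For the Fock inner product, the equality $\m V=\C[G]$ has an algebraic counterpart in the theorem of Levasseur and Stafford \cite{LS} on generators of rings of invariant differential operators. We do not use that theorem.

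\section{Preliminaries}\label{prelim}

Throughout, $G\subseteq\m U_n$ is finite, $L\subseteq\m U_n$ is closed, connected and normalized by $G$, and $\Omega$ is a bounded domain which contains $0$ and is invariant under $G$ and $L$. Holomorphic functions on $\Omega$ are identified with their Taylor series in $\C[[z]]$, and $\ord f$ is the order of vanishing of $f$ at $0$.

\subsection{Pseudoreflection groups}
A \emph{pseudoreflection} is an element of finite order whose fixed space is a hyperplane. The hyperplanes arising in this way from $G$ are called \emph{reflecting}. We call a reflecting hyperplane \emph{rigid} if it is $L$-invariant and \emph{mobile} otherwise. The group $G_0$ generated by the pseudoreflections in $G$ with rigid hyperplanes is normal in $G$ and commutes with $L$. Put
\[
\bar G=G/G_0,\qquad B=\C[z]^{G_0},\qquad B_+=\{b\in B:b(0)=0\}.
\]
By Galois theory, $\bar G$ acts faithfully on $B$. We write $R_\sigma$, $\sigma\in\bar G$, for this action. We shall use Dedekind's lemma: distinct automorphisms of an integral domain are linearly independent over any field containing it.

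Let $C$ be the orthogonal complement of $B_+\C[z]$ in $\C[z]$ for the Fischer inner product, which is $\m U_n$-invariant. Both $G$ and $L$ act unitarily on $C$.

\begin{thm}[Chevalley-Shephard-Todd, see \cite{Ch}]
Multiplication $C\otimes B\to\C[z]$ is bijective, and $C$ carries the regular representation of $G_0$.
\end{thm}

Hence $\C[[z]]=C\otimes\C[[z]]^{G_0}$. The ideal $\fa=B_+\C[[z]]$ has finite codimension, $\bigcap_k\fa^k=0$, and
\begin{equation}\label{graded}
\fa^k/\fa^{k+1}=C\otimes (B_+^k/B_+^{k+1}),\qquad k\ge0 .
\end{equation}
We consider the $C^*$-algebra
\[
\fA=\m L(C)\otimes\C[\bar G]\cong M_{|G_0|}(\C)\otimes\C[G/G_0],
\]
of dimension $|G||G_0|$. It acts on $C\otimes E$ for every $\bar G$-module $E$. We regard $G$ as a subgroup of the unitary group of $\fA$ through $g\mapsto R_g|_C\otimes gG_0$.

\subsection{Hilbert modules}
An \emph{analytic Hilbert module} on $\Omega$ is a Hilbert space $\m H$ of holomorphic functions with a reproducing kernel $K$, which contains $\C[z]$ as a dense subspace and on which multiplication by each polynomial is bounded. We always assume that $K(\gamma z,\gamma w)=K(z,w)$ for $\gamma\in G\cup L$. Equivalently, the operators $R_\gamma f=f\circ\gamma^{-1}$ are unitary. The operators $R_g$, $g\in G$, are linearly independent by Dedekind's lemma, and we denote their span by $\C[G]$.

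A \emph{module map} is a bounded operator that commutes with $M_p$ for all $p\in\C[z]^G$. Let $\m E$ be the algebra of module maps on $\m H$, so that $\m V=\{T\in\m E:T^*\in\m E\}$. Two submodules are \emph{similar} if there is an invertible module map between them. A submodule is \emph{strongly irreducible} if it admits no non-trivial idempotent module map.

\subsection{Coefficients of a module map}
Choose monomials $p_1,\dots,p_{|G|}$ forming a basis of $\C(z)$ over $\C(z)^G$. As in \cite[Section 3]{BDGS}, put $\delta=\det(R_gp_i)_{g,i}$. By Dedekind's lemma, $\delta$ is a non-zero homogeneous polynomial. Let $e$ be its degree. A point at which $\delta$ does not vanish has trivial stabilizer in $G$.

\begin{lem}\label{coeff}
For each $T\in\m E$ there are unique holomorphic functions $b_g$ on $\Omega$ such that
\begin{equation}\label{form}
\delta\cdot Tf=\sum_{g\in G}b_g\,R_gf,\qquad f\in\m H .
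\end{equation}
\end{lem}

\begin{proof}
By Cramer's rule there are unique holomorphic $b_g$ for which \eqref{form} holds with $f=p_1,\dots,p_{|G|}$. For any polynomial $f$ we have $qf=\sum q_ip_i$ with $q,q_i\in\C[z]^G$ and $q\neq0$. Both sides of \eqref{form} are $\C[z]^G$-linear, so \eqref{form} holds for $f$. It extends to $\m H$ by density.
\end{proof}

In particular, $\ord Tf\ge\ord f-e$. For $j\ge-e$, let $a_{g,j}$ be the homogeneous part of $b_g$ of degree $j+e$, divided by $\delta$. Put
\[
T_j=\sum_{g\in G}a_{g,j}R_g .
\]
If $f$ is a homogeneous polynomial of degree $k$, then $T_jf$ is the homogeneous part of $Tf$ of degree $k+j$. Thus $T_j$ maps $\C[z]$ into itself. We call the rational functions $a_{g,j}$ the \emph{coefficients} of $T$. A rational function \emph{has a pole along} an irreducible hypersurface if its denominator, in lowest terms, vanishes identically there.

\section{Poles along reflecting hyperplanes}

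This section is devoted to the following theorem.

\begin{thm}\label{poles}
If $T\in\m V$, then no coefficient of $T$ has a pole along a mobile hyperplane.
\end{thm}

We begin with two algebraic lemmas.

\begin{lem}\label{sep}
Let $\Gamma\subseteq\m U_n$ be a finite group, let $D=\sum_{g\in\Gamma}a_gR_g$ have rational coefficients, and let $x\in\C^n$ have stabilizer $\Gamma_x$. Suppose that $Df$ is holomorphic at $x$ for every polynomial $f$. Then the same holds for $D'=\sum_{g\in\Gamma_xg_0}a_gR_g$, for each $g_0\in\Gamma$. In particular, if $\Gamma_x$ is trivial, then every $a_g$ is holomorphic at $x$.
\end{lem}

\begin{proof}
Let $q$ be a common denominator of the $a_g$, and let $(\m O_x,\mathfrak m_x)$ be the local ring at $x$. Choose a polynomial $\chi_N$ which equals $1$ to order $N$ at $g_0^{-1}x$ and vanishes to order $N$ at the other points of the orbit of $x$. Since $g^{-1}x=g_0^{-1}x$ exactly when $g\in\Gamma_xg_0$, we have
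\[
qD'f\equiv qD(\chi_Nf)\pmod{\mathfrak m_x^N}.
\]
So $qD'f\in\bigcap_N(q\m O_x+\mathfrak m_x^N)$, which equals $q\m O_x$ by Krull's intersection theorem. For the last assertion take $f=1$.
\end{proof}

\begin{lem}\label{powers}
Let $u_1,\dots,u_t$ be pairwise non-proportional non-zero linear forms, and let $\phi_1,\dots,\phi_t$ be polynomials of degree at most $d$. If $M\ge(t-1)(d+1)$ and $\sum_i u_i^M\phi_i=0$, then $\phi_1=0$.
\end{lem}

\begin{proof}
For $i>1$ choose a vector $\xi_i$ with $u_i(\xi_i)=0$ and $u_1(\xi_i)=1$. The operator $\prod_{i>1}\partial_{\xi_i}^{d+1}$ annihilates $u_i^M\phi_i$ for $i>1$, and hence also $u_1^M\phi_1$. If a non-zero polynomial is divisible by $u_1$ exactly $k\geq1$ times, its derivative along $\xi_i$ is non-zero and divisible by $u_1$ exactly $k-1$ times. So $\phi_1=0$.
\end{proof}

Now fix a mobile hyperplane $H$.

\begin{lem}\label{circle}
There are orthonormal coordinates in which $H=\{z_1=0\}$ and $L$ contains the rotations
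\[
r_t(z)=(z_1\cos t-z_2\sin t,\ z_1\sin t+z_2\cos t,\ z_3,\dots,z_n),\qquad t\in\mb R .
\]
\end{lem}

\begin{proof}
Choose orthonormal coordinates with $H=\{z_1=0\}$, and let $s=\diag(\omega,1,\dots,1)\in G$ with $\omega\ne1$. Since $L$ is connected and does not preserve $H$, its Lie algebra contains a matrix $X=\left(\begin{smallmatrix}*&-b^*\\ b&*\end{smallmatrix}\right)$ with $0\ne b\in\C^{n-1}$. Since $s$ normalizes $L$, the Lie algebra also contains
\[
X-sXs^{-1}=\begin{pmatrix}0&-b'^*\\ b'&0\end{pmatrix},\qquad b'=(1-\bar\omega)b\neq0 .
\]
After a real rescaling and a unitary change of coordinates in $H$, we have $b'=(1,0,\dots,0)^{\rm tr}$.
\end{proof}

Put $u=z_1+iz_2$ and $u'=z_1-iz_2$, so that $u\circ r_t=e^{it}u$ and $u'\circ r_t=e^{-it}u'$. In the rest of this section, monomials are taken in the variables $u,u',z_3,\dots,z_n$. A function $f$ has \emph{weight} $\mu$ if $f\circ r_t=e^{i\mu t}f$ for all $t$. The \emph{defect} of a monomial is its degree minus its weight. So $u$, $u'$ and $z_k$ $(k\ge3)$ have defects $0$, $2$ and $1$.

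For a power series $f$, let $v(f)$ be the least defect of a monomial occurring in $f$, with $v(0)=\infty$. Then $v\ge0$ and $v(ff')=v(f)+v(f')$. Hence \eqref{form} gives
\begin{equation}\label{val}
v(Sf)\ge\min_{g\in G}v(R_gf)-v(\delta),\qquad S\in\m E,\ f\in\m H .
\end{equation}
The next lemma is where we use that both $T$ and $T^*$ are module maps.

\begin{lem}\label{key}
Let $T\in\m V$, let $j\ge-e$, and let $h$ be a homogeneous polynomial. There is an integer $c_1\ge0$ such that
\[
T_j(u^mh)\in\sum_{g\in G}(R_gu)^{m-c_1}\,\C[z]\qquad\text{for all } m\ge c_1 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a grading of $\m H$.} Let $F_k=\{f\in\m H:\ord f\ge k\}$ and $W_k=F_k\ominus F_{k+1}$, so that $\m H=\bigoplus_kW_k$. Taking the part of degree $k$ is a bijection from $W_k$ onto the space $\m P_k$ of homogeneous polynomials of degree $k$. Denote its inverse by $p\mapsto\hat p$ and extend it linearly to $\C[z]$. This map commutes with the actions of $G$ and $L$.

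Give $\C[z]$ the inner product $(p,q)=\inner{\hat p}{\hat q}$. Then $G$ acts unitarily, and the spaces $\m P_{k,\mu}$ of homogeneous polynomials of degree $k$ and weight $\mu$ are mutually orthogonal. Put
\[
N_c=\bigoplus_{k-\mu\le c}\m P_{k,\mu},\qquad\text{so that}\qquad N_c^\perp=\bigoplus_{k-\mu>c}\m P_{k,\mu}.
\]
If $p\in\m P_{k,\mu}$, then $\hat p$ has weight $\mu$ and lies in $W_k$. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $p\in N_c^\perp$, then $v(\hat p)>c$.
\item If $p\in N_c\cap\m P_k$ and $k\ge c$, then $\hat p$ is divisible by $u^{k-c}$ in $\C[[z]]$.
\item If $p\in N_c$, and $f\in\m H$ satisfies $v(f)>c$, then $\inner{\hat p}{f}=0$.
\end{enumerate}
Statement (a) is clear, and (b) holds because a monomial of weight $\mu\ge0$ is divisible by $u^\mu$. For (c) we may take $p\in\m P_{k,\mu}$ with $k-\mu\le c$. The component of $f$ of weight $\mu$ has order greater than $\mu+c\ge k$, so it is orthogonal to $W_k$. The components of other weights are orthogonal to $\hat p$.

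\smallskip
\emph{Step 2: the image of $N_c$.} Let $p\in N_c$ have degree at most $k$, and put $c'=c+v(\delta)$. Since $T^*F_{k+e+1}\subseteq F_{k+1}$, the vector $T\hat p$ is orthogonal to $F_{k+e+1}$. So $T\hat p=\hat q$ for a polynomial $q$.

Let $f\in\bigcap_gR_gN_{c'}^\perp$. By (a), $v(R_g\hat f)>c'$ for every $g$. By \eqref{val}, $v(T^*\hat f)>c$. By (c),
\[
(q,f)=\inner{\hat p}{T^*\hat f}=0 .
\]
Taking orthogonal complements in each finite dimensional space $\m P_l$, we find that the part of $q$ of degree $l$ lies in $\sum_gR_g(N_{c'}\cap\m P_l)$.

Suppose in addition that $\ord p\ge m\ge e+c'$. Then $\ord q\ge m-e$, and (b) gives
\begin{equation}\label{ideal}
T\hat p\in\sum_{g\in G}(R_gu)^{m-e-c'}\,\C[[z]] .
\end{equation}

\smallskip
\emph{Step 3: approximation of $u^mh$.} Let $k_0=\deg h$ and $J=k_0+j+e$. Define the polynomial $p$ by requiring that $\hat p$ be the orthogonal projection of $u^mh$ onto $\bigoplus_{l\le m+J}W_l$. Then $p$ has order at least $m$ and degree at most $m+J$. The projection commutes with the rotations, so all weights occurring in $p$ are at least $m-k_0$. Hence $p\in N_c$ with $c=J+k_0$, which is independent of $m$.

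Since $u^mh-\hat p\in F_{m+J+1}$, the functions $T(u^mh)$ and $T\hat p$ agree in all degrees up to $m+J-e=m+k_0+j$. Taking the part of degree $m+k_0+j$ in \eqref{ideal} proves the lemma with $c_1=e+c'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{poles}}]
Replacing $T$ by $TR_g^{-1}$, it is enough to treat the coefficients $a_{1,j}$ attached to the identity of $G$. Let $\Gamma=\{g\in G:R_gu\in\C u\}$, and let $g_1=1,g_2,\dots,g_t$ represent the cosets $g\Gamma$. The linear forms $u_i=R_{g_i}u$ are pairwise non-proportional. Put
\[
D_i=\sum_{g\in g_i\Gamma}a_{g,j}R_g .
\]
Let $h$ be a homogeneous polynomial, let $c_1$ be given by Lemma \ref{key}, and let $m$ be a large multiple of $|G|$. Then $R_g(u^m)=u_i^m$ for $g\in g_i\Gamma$, and therefore
\[
\sum_iu_i^m\,D_ih=T_j(u^mh)=\sum_iu_i^{m-c_1}\psi_i .
\]
Here the $\psi_i$ may be taken to be homogeneous polynomials of degree $\deg h+j+c_1$. The polynomials $\phi_i=\delta\cdot(u_i^{c_1}D_ih-\psi_i)$ have degrees bounded independently of $m$, and $\sum_i u_i^{m-c_1}\phi_i=0$. By Lemma \ref{powers}, $u^{c_1}D_1h=\psi_1$. It follows that $D_1f$ is holomorphic off $\{u=0\}$ for every polynomial $f$.

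Choose $x\in H$ such that $u(x)\ne0$ and every element of $G$ fixing $x$ fixes $H$ pointwise. Such an element is $\diag(\omega,1,\dots,1)$, and it sends $u$ to $\bar\omega z_1+iz_2$. This is proportional to $u$ only if $\omega=1$. So $\Gamma_x$ is trivial, and Lemma \ref{sep}, applied to $D_1$, shows that $a_{1,j}$ is holomorphic at $x$. Thus $a_{1,j}$ has no pole along $H$.
\end{proof}

\section{Classification of reducing submodules}

We can now state the main result.

\begin{thm}\label{main}
There is an injective $*$-homomorphism $\m V\to\fA$ which sends $R_g$ to $g$ for all $g\in G$. In particular,
\[
|G|\le\dim\m V\le|G|\,|G_0| .
\]
\end{thm}

\begin{cor}\label{minimal}
Suppose that no reflecting hyperplane of $G$ is $L$-invariant. Then $\m V=\C[G]$, and the following hold.
\begin{enumerate}
\item Each $\mb P_\varrho^{ii}\m H$ is a minimal reducing submodule.
\item The submodules $\mb P_\varrho^{ii}\m H$ and $\mb P_{\varrho'}^{jj}\m H$ are unitarily equivalent if and only if $\varrho=\varrho'$.
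\item The reducing submodules of $\m H$ are exactly the ranges of the operators $\sum_{\varrho,i,j}q_\varrho^{ij}\,\mb P_\varrho^{ij}$, where each matrix $q_\varrho=(q_\varrho^{ij})$ is an orthogonal projection. The ranks of the $q_\varrho$ form a complete set of unitary invariants.
\end{enumerate}
\end{cor}

We first construct a homomorphism on a larger algebra, which will be needed again in Section \ref{appl}. Let $\m R$ be the set of those $T\in\m E$ which are restrictions to $\m H$ of sums $\sum_{\sigma\in\bar G}T^\sigma$, where each $T^\sigma$ is a linear map of $\C[[z]]$ satisfying
\begin{equation}\label{semi}
T^\sigma(bf)=(R_\sigma b)\,T^\sigma f,\qquad b\in B,\ f\in\C[[z]].
\end{equation}

\begin{lem}\label{split}
If $T\in\m E$ and no coefficient of $T$ has a pole along a mobile hyperplane, then $T\in\m R$. In particular, $\m V\subseteq\m R$.
\end{lem}

\begin{proof}
For a coset $\sigma\in\bar G$ put $T_j^\sigma=\sum_{g\in\sigma}a_{g,j}R_g$. Let $f$ be a polynomial. We claim that the rational function $T^\sigma_jf$ has no pole along any irreducible hypersurface $Z$.

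If $Z$ is a mobile hyperplane, this follows from the hypothesis. Otherwise choose $x\in Z$ outside the fixed spaces of all elements of $G$ that do not fix $Z$ pointwise. Then either $G_x$ is trivial, or $Z$ is a rigid hyperplane and $G_x$ fixes it pointwise. In both cases $G_x\subseteq G_0$, so $\sigma$ is a union of cosets $G_xg$. By Lemma \ref{sep}, applied to $T_j$, the function $T_j^\sigma f$ is holomorphic at $x$. This proves the claim.

So $T_j^\sigma$ maps $\C[z]$ into itself and shifts degrees by $j\ge-e$. Hence $T^\sigma=\sum_jT^\sigma_j$ is defined on $\C[[z]]$. It satisfies \eqref{semi}, and $\sum_\sigma T^\sigma$ extends $T$ by \eqref{form}. The last assertion follows from Theorem \ref{poles}.
\end{proof}

Let $T\in\m R$. By \eqref{semi}, each $T^\sigma$ preserves every $\fa^k$, so it is determined by its values on polynomials. Those values are determined by $T$, by Dedekind's lemma applied to the identity $T(bf)=\sum_\sigma (T^\sigma f)R_\sigma b$, $b\in B$. Let $A_\sigma$ be the operator induced by $T^\sigma$ on $\C[[z]]/\fa=C$, and put
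\[
\Phi(T)=\sum_{\sigma\in\bar G}A_\sigma\otimes\sigma\in\fA .
\]
Clearly $\m R$ is an algebra, with $(ST)^\sigma=\sum_{\sigma'\sigma''=\sigma}S^{\sigma'}T^{\sigma''}$. So $\Phi:\m R\to\fA$ is a homomorphism, and $\Phi(R_g)=g$.

The subspaces $\m H_k=\m H\cap\fa^k$ are closed, since $\fa^k$ contains all series of sufficiently high order. They have zero intersection, and $\m H_k/\m H_{k+1}=\fa^k/\fa^{k+1}$.

\begin{lem}\label{filt}
\leavevmode
\begin{enumerate}
\item Each $T\in\m R$ preserves $\m H_k$ and acts on the quotient \eqref{graded} as $\Phi(T)$.
\item Each $T\in\m V$ preserves $\m H_k\ominus\m H_{k+1}$.
\item The kernel of $\Phi$ contains no non-zero idempotent and no non-zero element of $\m V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in C$ and $b\in B_+^k$, equation \eqref{semi} gives $T(cb)\equiv\sum_\sigma(A_\sigma c)R_\sigma b$ modulo $\fa^{k+1}$. This proves (1). Applying (1) to $T$ and $T^*$ gives (2).

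If $\Phi(T)=0$, then $T\m H_k\subseteq\m H_{k+1}$ for all $k$. If $T$ is also idempotent, its range lies in $\bigcap_k\m H_k=0$. If instead $T\in\m V$, then by (2) it vanishes on each of the spaces $\m H_k\ominus\m H_{k+1}$, whose sum is $\m H$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemmas \ref{split} and \ref{filt}, $\Phi$ is an injective homomorphism on $\m V$. So $\m V$ is finite dimensional and its unitary group is compact. Let $Y=\int\Phi(U)^*\Phi(U)\,dU$, the integral being taken over this group. Then $Y$ is positive and invertible, and $\Phi(U)^*Y\Phi(U)=Y$ for every unitary $U\in\m V$. Hence $Y^{1/2}\Phi(\cdot)Y^{-1/2}$ is a $*$-homomorphism. It sends $R_g$ to $g$, because $Y$ commutes with the unitary $g=\Phi(R_g)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{minimal}}]
Here $G_0$ is trivial, so $\dim\m V=|G|$ and $\m V=\C[G]\cong\bigoplus_\varrho M_{\deg\varrho}(\C)$. A unitary module map between reducing submodules, extended by zero, is a partial isometry in $\m V$. So (1)--(3) follow from the description of projections in a direct sum of matrix algebras.
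\end{proof}

\subsection{Examples}
The hypothesis of Corollary \ref{minimal} holds in each of the following cases.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The group $G$ contains no pseudoreflection, and the $G$-invariant kernel is arbitrary.
\item The kernel has the form $\sum_\alpha a_\alpha z^\alpha\bar w^\alpha$, and $G$ is a group of monomial matrices containing no diagonal pseudoreflection, such as $\mathfrak S_n$ or $G(m,m,n)$. Take $L=\mb T^n$, whose only invariant hyperplanes are the coordinate hyperplanes. This includes $\mb A^{(\lambda)}(\mb D^n)$ for all $\lambda>0$ and all Dirichlet-type spaces on $\mb D^n$.
\item We have $n\ge2$ and $L$ acts irreducibly on $\C^n$. This includes every finite $G\subseteq\m U_n$ and every kernel $\sum_ka_k\inner zw^k$ on $\mb B_n$, hence the Hardy, Drury-Arveson and Dirichlet spaces. It also includes every kernel on an irreducible bounded symmetric domain of dimension at least $2$ that is invariant under the linear automorphisms, with $G$ any finite group of these.
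\end{enumerate}

\section{Realization of the von Neumann algebras}

We show that Theorem \ref{main} cannot be improved.

\begin{thm}\label{real}
Let $G$, $L$ and $\Omega$ be as in Section \ref{prelim}.
\begin{enumerate}
\item There is an analytic Hilbert module on $\Omega$, with kernel invariant under $G$ and $L$, for which $\m V\cong\fA$.
\item Suppose that $L$ is trivial, and let $\m A$ be a $*$-subalgebra of $\fA$ containing $G$. Then there is an analytic Hilbert module on $\Omega$ with $G$-invariant kernel for which $\Phi$ is a $*$-isomorphism of $\m V$ onto $\m A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\m B$ be the closure of $B$ in the Bergman space of $\Omega$, and let $\m H$ be the Hilbert space tensor product $C\otimes\m B$. The map $c\otimes f\mapsto cf$ is injective, since $\C[[z]]=C\otimes\C[[z]]^{G_0}$. It identifies $\m H$ with a reproducing kernel Hilbert space on $\Omega$ in which $\C[z]$ is dense. Multiplication by $z_i$ is given by a matrix with entries in $B$, so it is bounded. The groups $G$ and $L$ act unitarily on both factors.

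The algebra $\fA$ acts on $C\otimes\m B$ by a $*$-representation $\tau$. A polynomial $p\in\C[z]^G$ acts as $1\otimes M_p$, so $\tau(\fA)\subseteq\m V$. We have $\Phi\circ\tau={\rm id}$ by the definition of $\Phi$. Since $\Phi$ is injective on $\m V$, we get $\m V=\tau(\fA)$.

(2) We change the inner product of this module on a finite dimensional subspace. The space $E=C\otimes\ell^2(\bar G)$ is a faithful $\fA$-module. Choose positive invertible operators $Y_1,\dots,Y_s$ on $E$ which span the commutant of $\m A$.

By the normal basis theorem, $B$ contains a copy of the regular representation of $\bar G$. Multiplying by $G$-invariant monomials in a fixed homogeneous invariant of high degree, we obtain $s$ independent copies. Put $\m B_k=\m B\cap\fa^k$, so that $\m H_k=C\otimes\m B_k$. For large $N$, the space $\m B\ominus\m B_N\cong B/B_+^N$ therefore contains $s$ mutually orthogonal copies of $\ell^2(\bar G)$. So $\m H\ominus\m H_N$ contains $s$ mutually orthogonal copies of $E$. Let $Y$ be $Y_1\oplus\dots\oplus Y_s$ on their sum and the identity on its orthogonal complement.

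Give $\m H$ the equivalent inner product $\inner{Yf}{f'}$. From now on $\m V$ and $T^*$ refer to this inner product, and $T^\dagger$ is the old adjoint, so that $T^*=Y^{-1}T^\dagger Y$. Since $Y$ commutes with $\tau(\m A)$, the new kernel is $G$-invariant and $\tau(\m A)\subseteq\m V$.

Conversely, let $T\in\m V$. The two inner products agree on $\m H_N$. So for $k\ge N$ the space $\m H_k\ominus\m H_{k+1}$ equals $C\otimes(\m B_k\ominus\m B_{k+1})$ and is invariant under $\tau(\fA)$. By Lemma \ref{filt}, $T=\tau(\Phi(T))$ on $\m H_N$. A module map vanishing on $\m H_N$ is zero, because $p\m H\subseteq\m H_N$ for some non-zero $p\in\C[z]^G$. Hence $T=\tau(\Phi(T))$ on $\m H$.

Now $T^*$ and $T^\dagger=\tau(\Phi(T)^*)$ are module maps which preserve $\m H_N$, and on $\m H_N$ both equal the adjoint of $T|_{\m H_N}$. So $T^*=T^\dagger$. This says that $T$ commutes with $Y$. Therefore $\Phi(T)$ commutes with $Y_1,\dots,Y_s$ on $E$, and $\Phi(T)\in\m A$ by the bicommutant theorem. Thus $\m V=\tau(\m A)$.
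\end{proof}

\begin{cor}
Conclusions {\rm(1)} and {\rm(2)} of Corollary \ref{minimal} hold for all analytic Hilbert modules on $\Omega$ with kernel invariant under $G$ and $L$ if and only if no reflecting hyperplane of $G$ is $L$-invariant.
\end{cor}

\begin{proof}
These two conclusions force $\dim\m V=\sum_\varrho(\deg\varrho)^2=|G|$. If there is a rigid hyperplane, the module of Theorem \ref{real}(1) has $\dim\m V=|G||G_0|>|G|$.
\end{proof}

For example, let $G$ be a pseudoreflection group and let $L$ be trivial. Then $\fA=\m L(C)$, and $C$ is the regular representation of $G$. In the module of Theorem \ref{real}(1), each $\mb P_\varrho^{ii}\m H$ is a sum of $\deg\varrho$ equivalent minimal reducing submodules.

\begin{rem}
The assumption $0\in\Omega$ cannot be dropped. Take $G=\{\pm1\}\subseteq\m U_2$, which contains no pseudoreflection, and
\[
\Omega=\{z\in\C^2:|z_1z_2-1|<\tfrac12,\ \tfrac12<|z_1|<2\}.
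\]
Let $\m B$ be the closure of the even polynomials in the Bergman space of $\Omega$, and give $\m H=\m B\oplus z_1\m B$ the norm $\|f+z_1f'\|^2=\|f\|^2+\|f'\|^2$. The function $z_2/z_1=z_2^2/(z_1z_2)$ is a uniform limit of even polynomials, so $\m H$ is an analytic Hilbert module with $G$-invariant kernel. Its even and odd parts are unitarily equivalent.
\end{rem}

\begin{rem}
When $L$ and $G_0$ are both non-trivial, Theorem \ref{real} identifies the largest algebra that occurs. We do not determine all the intermediate ones in that case.
\end{rem}

\section{Application to weighted Bergman modules and proper maps}\label{appl}

\subsection{Example (Bounded symmetric domains)}
Let $\Omega=\prod_i\Omega_i$ be a product of irreducible bounded symmetric domains in their standard realizations. Let $\Delta_i$ be the generic norm of $\Omega_i$, and let $\m H$ have the kernel
\[
K(z,w)=\prod_i\Delta_i\big(z^{(i)},w^{(i)}\big)^{-\lambda_i},
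\]
where each $\lambda_i$ lies in the continuous part of the Wallach set of $\Omega_i$. This is an analytic Hilbert module \cite{FK,AZ}. For a ball or a disc, $\Delta_i(z,w)=1-\inner zw$ and the condition is $\lambda_i>0$.

Let $G$ be any finite group of linear automorphisms of $\Omega$ preserving $K$, and let $L$ be the identity component of the group of all linear automorphisms. Suppose that the disc factors are $\Omega_1,\dots,\Omega_r$, and write $z=(z_1,\dots,z_r,z')$. The group $L$ acts irreducibly and inequivalently on the spans of the factors, so its invariant hyperplanes are $\{z_i=0\}$, $i\le r$. Hence $G_0=\prod_{i\le r}\mb Z_{m_i}$, where $\mb Z_{m_i}$ consists of the elements of $G$ that rotate $z_i$ and fix the other coordinates. Let $G_1$ be the product of those $\mb Z_{m_i}$ for which $\lambda_i=1$. It is normal in $G$.

\begin{thm}\label{bsd}
With this notation, the following hold.
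\begin{enumerate}
\item $\m V\cong M_{|G_1|}(\C)\otimes\C[G/G_1]$. In particular, $\m V=\C[G]$ if and only if $G_1$ is trivial.
\item For projections $P,Q\in\m V$, the submodules $P\m H$ and $Q\m H$ are similar if and only if $\Phi(P)$ and $\Phi(Q)$ have the same rank in each simple summand of $\fA$.
\item If $G_0$ is trivial, then similar reducing submodules are unitarily equivalent, and each $\mb P_\varrho^{ii}\m H$ is strongly irreducible.
\end{enumerate}
\end{thm}

The proof of (1) compares ratios of weights, as is done in one variable in \cite{SZ}.

\begin{proof}[\textbf{Proof of Theorem \ref{bsd}(1)}]
Put $y_i=z_i^{m_i}$. Then $B=\C[y,z']$, and $C$ has the basis $z^\epsilon=z_1^{\epsilon_1}\cdots z_r^{\epsilon_r}$, $0\le\epsilon_i<m_i$. The group $G$ permutes the $y_i$ up to scalars and acts linearly on $z'$. Let $B_k$ be the space of homogeneous polynomials of degree $k$ in $(y,z')$. The spaces $C\otimes B_k$ are $\fA$-invariant and mutually orthogonal, so $\m H_k\ominus\m H_{k+1}=C\otimes B_k$. By Lemma \ref{filt},
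\begin{equation}\label{const}
\text{each $T\in\m V$ acts on $\C[z]=C\otimes B$ as $\Phi(T)$.}
\end{equation}

Let $T\in\m V$, and write $\Phi(T)=\sum A_\sigma\otimes\sigma$ and $\Phi(T^*)=\sum A'_\sigma\otimes\sigma$. Denote by $A(\epsilon',\epsilon)$ the coefficient of $z^{\epsilon'}$ in $Az^\epsilon$. We claim that $A_1(\epsilon',\epsilon)=0$ whenever $\epsilon_i\ne\epsilon_i'$ for some $i$ with $\lambda_i\ne1$. Fix such $\epsilon$, $\epsilon'$ and $i$.

Let $\Gamma\subseteq\bar G$ consist of the elements that preserve each line $\C y_l$, and put
\[
t=\sum_{\sigma\in\Gamma}A_\sigma(\epsilon',\epsilon)R_\sigma,\qquad t'=\sum_{\sigma\in\Gamma}A'_\sigma(\epsilon,\epsilon')R_\sigma .
\]
For $f\in\C[z']$ we have $t(y^qf)=y^q\,t_qf$ and $t'(y^qf)=y^q\,t'_qf$. The operators $t_q,t_q'$ on $\C[z']$ depend only on the multi-index $q$ modulo $|G|$. Put $\beta(\alpha)=\prod_{l\le r}\alpha_l!/(\lambda_l)_{\alpha_l}$ and $mq=(m_lq_l)_l$. If $q$ has distinct entries and $f,f'\in\C[z']$, only the elements of $\Gamma$ contribute to the middle term of
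\[
\beta(\epsilon'+mq)\inner{t_qf}{f'}=\inner{T(z^\epsilon y^qf)}{z^{\epsilon'}y^qf'}=\beta(\epsilon+mq)\inner{f}{t'_qf'} .
\]
The ratio of consecutive weights in the variable $z_i$ is $(k+1)/(k+\lambda_i)$, which is strictly monotone in $k$. So adding a large multiple of $|G|$ to $q_i$ changes $\beta(\epsilon'+mq)/\beta(\epsilon+mq)$, while it leaves $t_q$ and $t_q'$ unchanged. This forces $t_q=0$. Every residue class contains a multi-index with distinct entries, so $t=0$ on $B$. The claim follows from Dedekind's lemma.

The matrices allowed by the claim form a space of dimension $|G_0||G_1|$. Applying the claim to $TR_g^{-1}$ for one $g$ in each coset of $G_0$, we get $\dim\m V\le|\bar G||G_0||G_1|=|G||G_1|$.

On the other hand, let $C_1$ be the span of the $z^\epsilon$ that involve only variables with $\lambda_i=1$. Multiplication by such a variable is an isometry. So $\m H=C_1\otimes\m H^{G_1}$ isometrically, where $\m H^{G_1}$ is the subspace of $G_1$-invariant functions. As in Theorem \ref{real}(1), $\m V$ contains $\m L(C_1)\otimes\C[G/G_1]$, which has dimension $|G||G_1|$.
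\end{proof}

For similarity we need the conclusion of Theorem \ref{poles} without any assumption on the adjoint. It comes from testing on normalized kernels near the boundary, and is related to the failure of bounded division found on the bidisc in \cite{BGNS}. We use the following standard facts \cite{Loos,FK}.
\begin{itemize}[leftmargin=*]
\item The space $\C^n$ is a positive hermitian Jordan triple system whose automorphisms are the linear automorphisms of $\Omega$ and whose simple ideals correspond to the factors $\Omega_i$.
\item The Shilov boundary $\Sigma$ is a connected real analytic manifold. It consists of the maximal tripotents, that is, the tripotents $c$ whose Peirce space $V_0(c)$ is zero.
\item On an irreducible factor of rank $\rho$, the generic norm $\Delta(z,w)$ has degree $\rho$ in $z$, has no zeros in $\Omega\times\overline\Omega$, and equals $1-\inner zw$ up to terms of higher degree. For $\zeta\in\Sigma$ one has $\inner\zeta\zeta=\rho$ and $\Delta(t\zeta,\zeta)=(1-t)^\rho$.
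\end{itemize}

\begin{lem}\label{all}
For the modules of Theorem \ref{bsd}, $\m E=\m R$.
\end{lem}

\begin{proof}
Let $k_w=K(\cdot,w)/K(w,w)^{1/2}$. We first show that
\begin{equation}\label{orth}
\inner{k_{s\zeta}}{k_{s\eta}}\to0\quad\text{as } s\uparrow1,\qquad\text{for distinct }\zeta,\eta\in\Sigma .
\end{equation}
It is enough to do so on an irreducible factor, with parameter $\lambda>0$. Write $\Delta(t\zeta,\eta)=\prod_{l=1}^\rho(1-t\mu_l)$. Then $|\mu_l|\le1$ and $\sum_l\mu_l=\inner\zeta\eta\ne\rho$, so some $\mu_l\neq1$. Therefore
\[
|\inner{k_{s\zeta}}{k_{s\eta}}|=\prod_l\Big(\frac{1-s^2}{|1-s^2\mu_l|}\Big)^\lambda\to0 .
\]

Let $T\in\m E$. The operator $T_j$ is a Fourier coefficient of $T$ for the unitary action of the scalars $e^{it}$, so $\|T_j\|\le\|T\|$. If $\delta(w)\ne0$, then $T_j^*k_w=\sum_g\overline{a_{g,j}(w)}\,k_{g^{-1}w}$. Take $w=s\zeta$, where $\zeta\in\Sigma$ and $\delta(\zeta)\ne0$. The points $g^{-1}\zeta$ are distinct, so \eqref{orth} gives $\sum_g|a_{g,j}(\zeta)|^2\le\|T\|^2$. Such points $\zeta$ are dense in $\Sigma$. So if $a_{g,j}=p/q$ in lowest terms, then
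\begin{equation}\label{pq}
|p|\le\|T\|\,|q|\quad\text{on }\Sigma .
\end{equation}

Let $H$ be a mobile hyperplane. It is the fixed space of an automorphism $\gamma\in G$, so it is a subtriple. Let $\Sigma_H$ be its set of maximal tripotents, which is the Shilov boundary of $\Omega\cap H$. For $c\in\Sigma_H$, the Peirce space $V_0(c)$ in $\C^n$ is $\gamma$-invariant and meets $H$ trivially. So it is $0$ or $H^\perp$. Since $\Sigma_H$ is connected, the same alternative holds for all $c\in\Sigma_H$.

In the second case, the Peirce rules give $\{c,H^\perp,\C^n\}=\{H^\perp,c,\C^n\}=0$ for all $c\in\Sigma_H$, and hence for all $c$ in its span $H$. Then $H^\perp$ is a one dimensional ideal, that is, it spans a disc factor. This is impossible, as $H$ is mobile. Therefore $\Sigma_H\subseteq\Sigma$.

If $q$ vanished on $H$, then by \eqref{pq} the polynomial $p$ would vanish on $\Sigma_H$, and hence on $H$. This is impossible, since $p$ and $q$ are coprime. So Lemma \ref{split} applies to $T$.
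\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{bsd}(2) and (3)}]
The submodules $P\m H$ and $Q\m H$ are similar if and only if $P=XX'$ and $Q=X'X$ for some $X,X'\in\m E$. If this holds, then by Lemma \ref{all} we may apply $\Phi$. So $\Phi(P)$ and $\Phi(Q)$ are equivalent idempotents of $\fA$, which is the condition on ranks.

For the converse, the ratios $(k+1)/(k+\lambda_i)$ are bounded above and away from zero. So the norm of $\m H$ is equivalent to that of $C\otimes\m H^{G_0}$, and $\fA$ acts on $\m H$ by bounded module maps. By \eqref{const}, an equivalence between $\Phi(P)$ and $\Phi(Q)$ in $\fA$ gives a similarity. This proves (2).

If $G_0$ is trivial, $\Phi$ is an isomorphism of $\m V$ onto $\fA$, and the first assertion of (3) follows from (2). Let $P=\mb P_\varrho^{ii}$, and let $X=PXP\in\m E$ be idempotent. Since $\Phi(P)$ is a minimal idempotent, $\Phi(X)$ is $0$ or $\Phi(P)$. By Lemma \ref{filt}(3), $X=0$ or $X=P$.
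\end{proof}

\begin{ex}
Let $G=G(m,p,n)$, $n\ge2$, act on $\mb A^{(\lambda)}(\mb D^n)$, $\lambda>0$. Here $G_0=(\mb Z_{m/p})^n$ and $G/G_0\cong G(p,p,n)$. Hence
\[
\m V\cong\begin{cases}\C[G(m,p,n)]&\text{if }\lambda\ne1,\\ M_{(m/p)^n}(\C)\otimes\C[G(p,p,n)]&\text{if }\lambda=1.\end{cases}
\]
The proof of Theorem \ref{bsd}(1) uses only the strict monotonicity of the ratios of consecutive weights. So $\m V=\C[G]$ also for the Dirichlet-type spaces with weights $\prod_i(k_i+1)^\alpha$, $\alpha\ne0$. For the group $\mb Z_m$ acting on $H^2(\mb D)$, the theorem gives the classical answer $\m V\cong M_m(\C)$. The Hardy space must therefore be excluded from the exact count of minimal reducing subspaces of $M_{z^m}$ in \cite[Section 7]{BDGS}.
\end{ex}

\subsection{Example (Unit ball)}
Let $\mb A^{(\lambda)}(\mb B_n)$ be the space with kernel $(1-\inner zw)^{-\lambda}$. In \cite[Section 7]{BDGS}, a proper map is studied through a representative, which determines it only up to a biholomorphism of the target. We treat the map itself. The case $\lambda=n+1$ follows from \cite{HZ,R}.

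\begin{thm}\label{ball}
Let $n\ge2$ and $\lambda>0$. Let $\bl\phi$ be a proper holomorphic map of $\mb B_n$ onto a domain in $\C^n$ whose components $\phi_i$ are multipliers of $\m H=\mb A^{(\lambda)}(\mb B_n)$. Then
\[
\{M_{\phi_i},M_{\phi_i}^*:1\le i\le n\}'\cong\C[{\rm Deck}(\bl\phi)] .
\]
\end{thm}

\begin{proof}
We use two published results. By Rudin's theorem \cite[Theorem 1.6]{R}, $\bl\phi=\bl h\circ\bl\theta\circ\Psi$. Here $\Psi$ is an automorphism of $\mb B_n$, $\bl\theta$ is a basic polynomial map of a finite pseudoreflection group $G\cong{\rm Deck}(\bl\phi)$, and $\bl h$ is biholomorphic. By the theorem of Costea, Sawyer and Wick \cite[Theorem 2]{CSW}, applied to $\m H=B_2^{\lambda/2}(\mb B_n)$, finitely many multipliers $\psi_l$ with $\inf_{\mb B_n}\sum_l|\psi_l|^2>0$ satisfy $\sum_l\psi_l\m H=\m H$.

Conjugating by the unitary $f\mapsto J_\Psi^{\lambda/(n+1)}(f\circ\Psi)$, we may assume that $\Psi$ is the identity. Then each $R_g$ commutes with the $M_{\phi_i}$ and their adjoints. By Corollary \ref{minimal} with $L=\m U_n$, it is enough to show that an operator $T$ commuting with all $M_{\phi_i}$ commutes with all $M_{\theta_i}$.

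Fix $w\in\mb B_n$ at which the jacobian of $\bl\theta$ is non-zero. Let $Z=Gw$ be the fibre of $\bl\phi$ through $w$, and put
\[
\m Q=\bigcap_i\ker\big(M_{\phi_i}-\phi_i(w)\big)^*.
\]
We claim that $\m Q$ is spanned by the vectors $K(\cdot,x)$, $x\in Z$. Granting this, $M_{\theta_i}^*$ is scalar on the $T^*$-invariant space $\m Q$. So the commutator $[T^*,M_{\theta_i}^*]$ annihilates $K(\cdot,w)$ for a dense set of points $w$, and the theorem follows.

To prove the claim, let $p$ be a polynomial and let $a\notin p(Z)$. By properness, $|\bl\phi-\bl\phi(w)|^2+|p-a|^2$ is bounded away from zero on $\mb B_n$. The corresponding row of multiplication operators is onto, so its adjoint is bounded below. Hence $(M_p-a)^*$ is bounded below on its invariant subspace $\m Q$. Thus the approximate point spectrum of $M_p^*|_{\m Q}$ lies in the finite set $\{\overline{p(x)}:x\in Z\}$. It contains the boundary of the spectrum, so the spectrum lies in this set too.

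The Riesz projections of the operators $M_{z_i}^*|_{\m Q}$ now split $\m Q$ into finitely many subspaces $\m Q_x$, $x\in\C^n$, such that each $(M_{z_i}-x_i)^*$ is quasinilpotent on $\m Q_x$. If $x\notin Z$, choose $p$ with $p|_Z=0$ and $p(x)=1$. Both $M_p^*$ and $M_p^*-1$ are then quasinilpotent on $\m Q_x$, so $\m Q_x=0$.

Let $x\in Z$ and $\xi\in\m Q_x$. By quasinilpotence, $\inner{(z-x)^\alpha}{\xi}=O(\varepsilon^{|\alpha|})$ for every $\varepsilon>0$. So
\[
\ell(f)=\sum_\alpha\frac{\partial^\alpha f(x)}{\alpha!}\inner{(z-x)^\alpha}{\xi}
\]
defines a functional on germs at $x$ which is continuous for uniform convergence on any neighbourhood of $x$. It agrees with $\inner\cdot\xi$ on polynomials, and hence on $\m H$. It therefore vanishes on $(\phi_i-\phi_i(x))\C[z]$, and by continuity on the ideal of germs generated by the $\phi_i-\phi_i(x)$. This is the maximal ideal, because $\bl\phi$ is locally biholomorphic at $x$. So $\ell$ is a multiple of evaluation at $x$, and $\xi\in\C K(\cdot,x)$.
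\end{proof}

\end{document}
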